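\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\lav}[1]{\Diamond_{\mathrm{Lav}}(#1)}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{A short route to Generic Laver Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved that the Generic Laver Diamond $\lav{\omega_2}$ follows from $\mathfrak c=\omega_2$ and the stationarity of the internally club guessing models. More generally, he proved $\lav{\Gamma}$ for suitably definable, downward projecting stationary classes $\Gamma$ with the Isomorphism Property. We give a short, self-contained proof of both statements, under slightly weaker hypotheses, based on one diagonal lemma. Viale's Isomorphism Theorem is not needed, because $\lav{\kappa}$ turns out to be equivalent to the ordinary $\Diamond_\kappa$.
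\end{abstract}

\maketitle

Jensen's principle $\Diamond_\kappa$ \cite{Jensen} provides a sequence that anticipates every subset of $\kappa$. Laver~\cite{Laver} showed that a supercompact cardinal carries a function that anticipates every set whatsoever. Viale~\cite{Viale} found a version of Laver's principle that is meaningful at small cardinals, and derived it at $\omega_2$ from the Proper Forcing Axiom. Cox~\cite{Cox} called this version \emph{Generic Laver Diamond} and obtained it from a weaker hypothesis, by way of a general theorem on classes of elementary submodels. Our purpose is to simplify the proof of his result.

\begin{theorem}\label{thm_Main}
\leavevmode
\begin{enumerate}
\item\label{item_Guessing} If $\mathfrak c=\omega_2$ and the class of $\omega_1$-guessing models is stationary, then $\lav{\omega_2}$ holds.
\item\label{item_General} Let $\kappa$ be regular and uncountable, and let $\Gamma\subseteq\wp_\kappa(V)$ be a stationary class that is $\Pi_2$ definable from a parameter in $H_{\kappa^+}$. If $\Gamma$ projects downward and has the Isomorphism Property, then $\lav{\Gamma}$ holds.
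\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{Cox} with two hypotheses relaxed: there the models in (\ref{item_Guessing}) are also internally club, and the class in (\ref{item_General}) is $\Pi_1$.

For part (\ref{item_General}), Cox attaches to each partial function $g$ a family of transitive models whose largest cardinal is, in their opinion, the least one at which $g$ fails to be a Laver function. He shows that the family has at most one member by transferring $\Gamma$ and a nonstationarity statement from one model to another, and draws the next value of the function from that member. We keep his idea of using the Isomorphism Property to identify a least level. However, we fix \emph{one} level for all functions, before any recursion begins. The counterexamples then form a single relation $R$ whose collapse in a model $M$ depends only on $M\cap\kappa$, and a short diagonal argument (Lemma~\ref{lem_Diagonal}) finishes the proof. The families of models and the transfer argument are no longer needed.

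Cox deduces part (\ref{item_Guessing}) from part (\ref{item_General}). This requires Viale's Isomorphism Theorem~\cite{Viale}, as well as the definability and downward projection of the relevant class of guessing models. We avoid all three, since it suffices to guess subsets of $\omega_2$:

\begin{theorem}\label{thm_Equivalence}
For every regular uncountable $\kappa$, $\lav{\kappa}$ is equivalent to $\Diamond_\kappa$.
\end{theorem}

In particular, for every regular uncountable $\kappa$, the principle $\lav{\kappa}$ holds if $V=L$, and it holds after adding a Cohen subset of $\kappa$. We also recover Theorem 2 of \cite{Cox}, without its restriction to successor cardinals:

\begin{corollary}\label{cor_Condensation}
If Stationary Condensation holds at $\kappa$, or if $\mathrm{wCC}^*(\Gamma)$ fails for some stationary class $\Gamma\subseteq\wp_\kappa(V)$, then $\lav{\kappa}$ holds.
\end{corollary}

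The tools are classical. Choosing counterexamples recursively, as in Lemma~\ref{lem_Diagonal}, is the method of Jensen~\cite{Jensen} and Laver~\cite{Laver}, and Laver too starts by assuming that every function fails. We have not seen Theorem~\ref{thm_Equivalence} stated, but its proof is the familiar use of $\Diamond_\kappa$ to guess structures of size $\kappa$. Related reformulations of diamond principles by elementary embeddings are due to Hamkins~\cite{Hamkins} and Habi\v{c}~\cite{Habic}. That the hypothesis of Theorem~\ref{thm_Main}(\ref{item_Guessing}) yields $\Diamond_{\omega_2}$ also follows from Lambie-Hanson--Stejskalov\'a~\cite{LHS}, which gives $2^{\omega_1}=\omega_2$, together with Shelah~\cite{Shelah}. We use neither result.

Section~\ref{sec_Definitions} contains the definitions and the diagonal lemma. Theorem~\ref{thm_Equivalence} is proved in Section~\ref{sec_Equivalence}, Theorem~\ref{thm_Main} in Section~\ref{sec_Main}, and Corollary~\ref{cor_Condensation} in Section~\ref{sec_Condensation}. Section~\ref{sec_Conclusion} poses a question.

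\begin{convention}
Throughout, $\kappa$ is regular and uncountable, and $\theta,\Omega$ are regular cardinals above $\kappa$. A \emph{$\theta$-model} is an $M\prec(H_\theta,\in)$ such that $|M|<\kappa$, $\kappa\in M$, and $\kappa_M:=M\cap\kappa$ is an ordinal. Its Mostowski collapse is written $\pi_M:M\to\ov M$. The $\theta$-models form a club in $\wp_\kappa(H_\theta)$.\footnote{Clubs are meant in Jech's sense. For sets of $\theta$-models, the resulting notion of stationarity agrees with the one defined by algebras, which is used in \cite{Cox}.}
\end{convention}

\section{$\lav{\Gamma}$ and a diagonal lemma}\label{sec_Definitions}

The notions in the next two definitions are those of \cite{Cox}.

\begin{definition}
A function $F:\kappa\to H_\kappa$ \emph{guesses $b$ at} a $\theta$-model $M$ if $b\in M$ and $\pi_M(b)=F(\kappa_M)$. It is a \emph{$\lav{\Gamma}$ function} if, for every $b$ and all sufficiently large $\theta$, it guesses $b$ at stationarily many $\theta$-models in $\Gamma$. The principle $\lav{\Gamma}$ says that such a function exists, and $\lav{\kappa}$ is the case $\Gamma=\wp_\kappa(V)$.
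\end{definition}

By the \emph{levels} of a transitive model $W$ we mean the sets $(H_\mu)^W$, for $\mu$ a cardinal of $W$, listed in increasing order.

\begin{definition}
A class $\Gamma\subseteq\wp_\kappa(V)$
\begin{itemize}
\item is \emph{stationary} if $\Gamma\cap\wp_\kappa(H_\theta)$ is stationary for all sufficiently large $\theta$;
\item \emph{projects downward} if $M\cap H_\mu\in\Gamma$ for all $M\in\Gamma$ and all regular uncountable $\mu\le\sup(M\cap\mathrm{ORD})$;
\item has the \emph{Isomorphism Property} if, for all $M,N\in\Gamma$ with $M\cap\kappa=N\cap\kappa$, the transitive collapses of $M$ and $N$ are equal or one is a level of the other.
\end{itemize}
\end{definition}

Let $\langle\eta,\xi\rangle$ denote G\"odel pairing. A set $A$ of ordinals \emph{codes} $x$ if the recursion
\[
\rho(\xi)=\{\rho(\eta)\mid\langle\eta,\xi\rangle\in A\}
\]
is wellfounded and gives $\rho(0)=x$. The sets coded by subsets of $\kappa$ are exactly the elements of $H_{\kappa^+}$. We use three standard facts about an $\Omega$-model $M$.
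\begin{enumerate}[label=(\alph*)]
\item\label{fact_Restrict} If $A\subseteq\kappa$ and $F:\kappa\to H_\kappa$ are in $M$, then $\pi_M(A)=A\cap\kappa_M$ and $\pi_M(F)=F\restriction\kappa_M$. This holds because $M\cap H_\kappa$ is transitive.
\item\label{fact_Code} If $A\in M\cap\wp(\kappa)$ codes $x$, then $x\in M$ and $A\cap\kappa_M$ codes $\pi_M(x)$. To see this, apply $\pi_M$ to the recursion.
\item\label{fact_Club} If $C\in M$ is club in $\kappa$, then $\kappa_M\in C$. If $C\in M$ is club in $\wp_\kappa(H_\theta)$, then $M\cap H_\theta\in C$. In each case the set in question is the directed union of $C\cap M$.
\end{enumerate}

\begin{lemma}\label{lem_Diagonal}
Let $R$ be a binary relation whose domain contains every $F:\kappa\to H_\kappa$, and let $S$ be a stationary set of $\Omega$-models having $R$ as an element. Suppose that, for $M\in S$, the set $\pi_M(R)$ depends only on $\kappa_M$. Then there are $M\in S$ and $(F,b)\in R\cap M$ such that $F$ guesses $b$ at $M$.
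\end{lemma}

\begin{proof}
Let $R_\alpha\in H_\kappa$ be the value of $\pi_M(R)$ for those $M\in S$ with $\kappa_M=\alpha$, or $\emptyset$ if there are none. Define $F:\kappa\to H_\kappa$ recursively so that $(F\restriction\alpha,F(\alpha))\in R_\alpha$ whenever this is possible, and $F(\alpha)=\emptyset$ otherwise. Take $M\in S$ with $F\in M$, and put $\alpha=\kappa_M$. Since $F\in\operatorname{dom}R$, we have $F\restriction\alpha=\pi_M(F)\in\operatorname{dom}R_\alpha$. Hence $(\pi_M(F),F(\alpha))\in\pi_M(R)$, and $b=\pi_M^{-1}(F(\alpha))$ is as required.
\end{proof}

\section{Equivalence of $\lav{\kappa}$ with $\Diamond_\kappa$}\label{sec_Equivalence}

Recall that $\Diamond_\kappa$ provides sets $A_\alpha\subseteq\alpha$, for $\alpha<\kappa$, such that every $A\subseteq\kappa$ satisfies $A\cap\alpha=A_\alpha$ for stationarily many $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm_Equivalence}]
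If $F$ is a $\lav{\kappa}$ function, then the sets $F(\alpha)\cap\alpha$ form a $\Diamond_\kappa$ sequence, by \ref{fact_Restrict} and \ref{fact_Club}.

Conversely, given a $\Diamond_\kappa$ sequence, let $F(\alpha)$ be the set coded by $A_\alpha$, or $\emptyset$ if there is none. Let $b\in H_\theta$, and let $C$ be any club of $\theta$-models containing $b$. Choose a continuous increasing chain $(M_\xi\mid\xi<\kappa)$ in $C$ with $\xi\in M_{\xi+1}$, and a bijection $e:\kappa\to\bigcup_\xi M_\xi$ with $e(0)=b$. Put
\[
A=\{\langle\eta,\xi\rangle\mid e(\eta)\in e(\xi)\}.
\]
Club many $\alpha<\kappa$ are closed under pairing and satisfy $e[\alpha]=M_\alpha$ and $M_\alpha\cap\kappa=\alpha$. For these $\alpha$, the function $\pi_{M_\alpha}\circ(e\restriction\alpha)$ witnesses that $A\cap\alpha$ codes $\pi_{M_\alpha}(b)$. One of them satisfies $A\cap\alpha=A_\alpha$, and then $F$ guesses $b$ at $M_\alpha\in C$.
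\end{proof}

\section{Simplification of the main theorem from Cox~\cite{Cox}}\label{sec_Main}

In both parts we suppose that every function has a counterexample, and apply Lemma~\ref{lem_Diagonal} to a relation that pairs functions with counterexamples.

\subsection{Proof of Theorem~\ref{thm_Main}(\ref{item_Guessing})}\label{subsec_Guessing}

Let $\kappa=\omega_2$. An $\Omega$-model $M$ is \emph{$\omega_1$-guessing} if a subset $a$ of an element of $\ov M$ belongs to $\ov M$ whenever $a\cap z\in\ov M$ for all countable $z\in\ov M$ (see \cite[Section 2.1]{CoxViale}).

By Theorem~\ref{thm_Equivalence} it is enough to prove $\Diamond_\kappa$. If it fails, then every $F:\kappa\to H_\kappa$ is in the domain of
\begin{equation}\label{eq_R}
R=\{(F,A)\mid F:\kappa\to H_\kappa,\ A\subseteq\kappa,\ F(\xi)\ne A\cap\xi\text{ for club many }\xi\}.
\end{equation}
Since $\omega_2^{\,\omega}=\omega_2\cdot\mathfrak c=\kappa$, there is a surjection $e:\kappa\to[\kappa]^{\le\omega}$. Take $\Omega$ large, and let $S$ be the stationary set of $\omega_1$-guessing $\Omega$-models that have $e$, $R$ and $H_{\kappa^+}$ as elements.

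Let $M\in S$ and $\alpha=\kappa_M$. By \ref{fact_Restrict} and elementarity, $e[\alpha]$ is the collection of countable subsets of $\alpha$ that lie in $\ov M$. So for every $a\subseteq\alpha$,
\[
a\in\ov M\iff a\cap z\in e[\alpha]\text{ for all }z\in e[\alpha].
\]
Here $\Rightarrow$ is closure under intersections and $\Leftarrow$ is the guessing property.\footnote{This is the easiest instance of the agreement between guessing models discovered by Viale~\cite{Viale}.} The right side does not mention $M$, so $\wp(\alpha)\cap\ov M$ depends only on $\alpha$. The same is then true of $\pi_M(H_{\kappa^+})$, which by \ref{fact_Code} consists of the sets coded by members of $\wp(\alpha)\cap\ov M$. Since $R$ is definable over $H_{\kappa^+}$ from $\kappa$, it is also true of $\pi_M(R)$.

Lemma~\ref{lem_Diagonal} now gives $M\in S$ and $(F,A)\in R\cap M$ with $F(\kappa_M)=A\cap\kappa_M$. But $M$ contains a club witnessing $(F,A)\in R$, and $\kappa_M$ lies in that club by \ref{fact_Club}. This is a contradiction. \qed

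\subsection{Proof of Theorem~\ref{thm_Main}(\ref{item_General})}

Fix a $\Pi_2$ definition of $\Gamma$ from $p\in H_{\kappa^+}$. Say that $F$ \emph{misses} $b$ if there are a $\theta$ with $b\in H_\theta$ and a club $C\subseteq\wp_\kappa(H_\theta)$ such that $F$ guesses $b$ at no $\theta$-model in $C\cap\Gamma$. Suppose that $\lav{\Gamma}$ fails. Then the following statement $\Phi(\kappa,p)$, in which $\Gamma$ is replaced by its definition, is true:
\begin{center}
every set has a power set, and every $F:\kappa\to H_\kappa$ misses some set.
\end{center}
By the Reflection Theorem there is a cardinal $\lambda>\kappa$, possibly singular, with $H_\lambda\models\Phi(\kappa,p)$. Take the \textbf{least} such $\lambda$, and put
\[
R=\{(F,b)\in H_\lambda\mid H_\lambda\models\text{``$F$ misses $b$''}\}.
\]
Every $F:\kappa\to H_\kappa$ lies in $H_\lambda$, and hence in the domain of $R$. Take $\Omega$ large, and let $S$ be the stationary set of $\Omega$-models in $\Gamma$ that have as elements $H_\lambda$, $R$, and a fixed subset of $\kappa$ coding $p$.

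\begin{claim}
For $M\in S$, the set $\pi_M(R)$ depends only on $\kappa_M$.
\end{claim}

\begin{proof}
Let $M,N\in S$ with $\kappa_M=\kappa_N=\alpha$. By \ref{fact_Code}, $\pi_M$ and $\pi_N$ send $p$ to the same set $\bar p$. By elementarity, $\pi_M(H_\lambda)$ is the first level of $\ov M$ of height above $\alpha$ that satisfies $\Phi(\alpha,\bar p)$, and likewise for $N$. By the Isomorphism Property, one of the two lists of levels is an initial segment of the other. So $\pi_M(H_\lambda)=\pi_N(H_\lambda)$. Both $\pi_M(R)$ and $\pi_N(R)$ are defined over this set, by the same formula, from $\alpha$ and $\bar p$.
\end{proof}

Lemma~\ref{lem_Diagonal} gives $M\in S$ and $(F,b)\in R\cap M$ such that $F$ guesses $b$ at $M$. By elementarity, choose $\theta,C\in M\cap H_\lambda$ that witness in $H_\lambda$ that $F$ misses $b$. As $H_\lambda$ is closed under power sets, it is correct about regularity, $H_\theta$, clubs, $\theta$-models and their collapses.

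Consider the $\theta$-model $X=M\cap H_\theta$. It belongs to $C$ by \ref{fact_Club}. Since $b\in X$, $\kappa_X=\kappa_M$ and $\pi_X=\pi_M\restriction X$, the function $F$ guesses $b$ at $X$. Finally, $X\in\Gamma$ by downward projection, and this $\Pi_2$ statement remains true in $H_\lambda$, because $H_\lambda\prec_{\Sigma_1}V$ by L\'evy absoluteness. This contradicts the choice of $\theta$ and $C$. \qed

\section{Condensation and weak Chang's Conjecture}\label{sec_Condensation}

We use the formulations in \cite{Cox}. \emph{Stationary Condensation at $\kappa$}, a principle of Friedman--Holy~\cite{FriedmanHoly}, provides a continuous $\in$-increasing sequence $(K_\eta\mid\eta<\kappa)$ of transitive sets such that, for every $\theta$, stationarily many $\theta$-models collapse to some $K_\eta$. For a stationary class $\Gamma$, the \emph{failure of $\mathrm{wCC}^*(\Gamma)$} means that for club many $\alpha<\kappa$ the set
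\[
U_\alpha=\bigcup\{\ov X\mid X\in\Gamma,\ X\prec_{\Sigma_1}V,\ X\cap\kappa=\alpha\}
\]
has size at most $|\alpha|$.

\begin{proof}[Proof of Corollary~\ref{cor_Condensation}]
By Theorem~\ref{thm_Equivalence} we need only $\Diamond_\kappa$.

Under Stationary Condensation, Jensen's argument for $L$ applies. Suppose $\Diamond_\kappa$ fails, and define $R$ by (\ref{eq_R}). For a large $\Omega$, let $S$ consist of the $\Omega$-models that contain $R$ and collapse to some $K_\eta$. Since $R$ is $\Sigma_1$ definable from $\kappa$, for each $\alpha$ the sets $\pi_M(R)$ with $M\in S$ and $\kappa_M=\alpha$ grow with $\ov M$, and so are wellordered by inclusion. In the proof of Lemma~\ref{lem_Diagonal}, take $R_\alpha$ to be the first of them whose domain contains $F\restriction\alpha$, or $\emptyset$ if there is none. If $F\in M\in S$ and $\alpha=\kappa_M$, then $(F\restriction\alpha,F(\alpha))\in R_\alpha\subseteq\pi_M(R)$. So the conclusion of the lemma holds, which is impossible by the last paragraph of Section~\ref{subsec_Guessing}.

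Now suppose $\mathrm{wCC}^*(\Gamma)$ fails. By \ref{fact_Restrict}, \ref{fact_Club} and the stationarity of $\Gamma$, every $A\subseteq\kappa$ satisfies $A\cap\alpha\in U_\alpha$ for stationarily many $\alpha$. The existence of such sets $U_\alpha$, with $|U_\alpha|\le|\alpha|$ on a club, is the principle $\Diamond^-_\kappa$. By Kunen's theorem it implies $\Diamond_\kappa$.\footnote{See \cite[Theorem II.7.14]{Kunen} for $\omega_1$, and \cite[Section 2]{Goldberg} for arbitrary regular uncountable $\kappa$.}
\end{proof}

\section{Concluding remarks}\label{sec_Conclusion}

Our proof of Theorem~\ref{thm_Main} is by contradiction, so unlike Cox's it does not exhibit the Laver function. Also, Theorem~\ref{thm_Equivalence} gives no control over the kind of model at which a set is guessed. To guess at internally club guessing models, one still combines part (\ref{item_General}) with Viale's Isomorphism Theorem, as in \cite{Cox}. We do not know what happens for guessing models in general.

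\begin{question}
Suppose that $\mathfrak c=\omega_2$ and that the class $G$ of $\omega_1$-guessing models is stationary. Does $\lav{G}$ hold?
\end{question}

\end{document}
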